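\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,bm}
\usepackage{natbib}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\sign}{sign}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Pn}{\mathbb{P}_n}
\newcommand{\R}{\mathbb{R}}
\newcommand{\X}{\bm{X}}
\newcommand{\uu}{\bm{u}}
\newcommand{\vv}{\bm{v}}
\newcommand{\bg}{\bm{g}}
\newcommand{\G}{\mathbf{G}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{assumption}[theorem]{Assumption}

\title{\bf A Short Proof of the Limit Theorem for Adversarial Training under $\ell_\infty$-Perturbation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Xie and Huo described the limiting distribution of the $\ell_\infty$-perturbed adversarial training estimator in the generalized linear model, for perturbations of size $\eta/n^\gamma$.
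This paper gives a short, self-contained proof of their theorem.
Near the true parameter, the adversary acts like one extra covariate, the sign of the loss derivative, so a single Taylor expansion yields the limit for every $\gamma>0$.
We also show that the theorem is false under its printed assumptions, even in a correctly specified logistic model, and we supply the missing tail condition.
This condition holds in the linear and logistic settings of Xie and Huo.
Whenever the curvature of the loss is integrable, it is equivalent to an expansion that their proof takes as given.
\end{abstract}

\section{Introduction}\label{sec:intro}
Adversarial training fits a model to the least favorable small perturbations of its inputs \citep{goodfellow,madry}.
For a linear predictor and $\ell_\infty$-perturbation, the estimator is
\begin{equation}\label{eq:est}
\beta^n\in\arg\min_{\beta\in B}\Psi_n(\beta),\qquad
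\Psi_n(\beta)=\Pn\left[\max_{\|\Delta\|_\infty\le\delta_n}L(\langle \X+\Delta,\beta\rangle,Y)\right].
\end{equation}
Here $L$ is the loss, $B\subset\R^d$ is convex and compact, and $\Pn$ averages over $n$ independent copies of $(\X,Y)\sim P_\ast$.
The perturbation magnitude is $\delta_n=\eta/n^\gamma$ with $\eta,\gamma>0$.

The main theorem of \citet[Theorem 3.5]{xiehuo} identifies the limit of $n^{\min\{1/2,\gamma\}}(\beta^n-\beta^\ast)$, where $\beta^\ast$ is the ground-truth parameter.
Their proof first expands $\Psi_n(\beta)$ to second order in $\delta_n$.
It then expands each of the three resulting terms in $\beta$, one of which contains the nonsmooth function $|L'|$.
The limit of the unperturbed term is imported from \citet{blanchet}, three ranges of $\gamma$ are treated in turn, and a limit theorem for minimizers of convex processes finishes the argument.

In this paper, we replace these stages with one expansion.
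For a fixed observation, the loss is monotone near the true prediction, so the adversary pushes the prediction in a direction $S\in\{-1,1\}$ that does not depend on $\beta$.
The worst-case loss is therefore locally an \emph{ordinary} loss, with an extra covariate $S$ whose coefficient is $\delta_n\|\beta\|_1$.
Taylor's formula for this ordinary loss produces all terms of the limit together.
The proof needs no case distinction and no continuity of $L''$.
Its probabilistic tools are the law of large numbers, the central limit theorem, and Vitali's form of dominated convergence.

The statement needs one correction.
The printed assumptions control moments only at $\beta^\ast$, and we give two examples that satisfy all of them but violate the conclusion.
We therefore prove the full conclusion, for all $\eta,\gamma>0$, with a tail condition in place of the assumed uniform continuity of $L''$.
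Section \ref{sec:tail} shows that this condition is essentially what the original proof uses without stating it.

\subsection{Related Work}
The closest work is \citet{xiehuo}, to whom the form of the limit is due. We follow the numbering of their arXiv version, and we know of no other proof of their theorem.
Earlier, \citet{zuo} studied the asymptotic regularization effect of the fast gradient sign method in generalized linear models.
\citet{blanchet} obtain limit laws for Wasserstein distributionally robust estimators, and \citet{bartl} compute the first-order effect of a small Wasserstein radius on the optimizer.
More recently, \citet{xie} derives limits of the same type for precision matrices, and \citet{kim} prove central limit theorems for the adversarial risk in classification.

Several ingredients of our argument are known.
The reduction of the inner maximization to a scalar problem through the dual norm appears in \citet{ribeiro}.
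Perturbing along the sign of the gradient is the idea of \citet{goodfellow}, who note that it is exact for logistic regression.
The local treatment of the $\ell_1$-norm is that of \citet{knight}.
The passage from objective functions to minimizers is the argument of \citet[Lemma 2]{hjort}, which we reproduce.
What we add is the joint expansion in the parameter and the perturbation, together with the tail condition and the counterexamples.

\subsection{Notations and Definitions}
We write $[\bm{x}]_j$ for the $j$th coordinate of $\bm{x}$, $a\wedge b$ for $\min\{a,b\}$, $a^+$ for $\max\{a,0\}$, and $\mathbb{I}(\cdot)$ for an indicator.
Primes on $L$ are derivatives in its first argument.
The symbols $\Rightarrow$ and $\to_p$ stand for convergence in distribution and in probability.
The loss and the chosen minimizer $\beta^n$ are taken to be measurable.
Throughout,
\[
a_n=n^{\min\{1/2,\gamma\}},\qquad
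\rho(\uu)=\sum_{j:[\beta^\ast]_j\neq0}\sign([\beta^\ast]_j)[\uu]_j+\sum_{j:[\beta^\ast]_j=0}|[\uu]_j|.
\]

\subsection{Organization of this Paper}
Section \ref{sec:local} expands the worst-case loss of one observation.
Section \ref{sec:main} states the limit theorem and examines its hypotheses, and Section \ref{sec:dis} concludes.
All proofs are in the Appendix. The proof of the theorem consists of Sections \ref{pf:local} and \ref{pf:main} alone.

\section{Local Expansion of the Worst-case Loss}\label{sec:local}
This section concerns a single convex, twice differentiable function $\ell:\R\to\R$. Put
\begin{equation}\label{eq:notation}
\ell_1=\ell'(0),\qquad \ell_2=\ell''(0),\qquad S=\sign(\ell_1),\qquad D(s)=\ell(s)-\ell(0)-\ell_1s.
\end{equation}
The remainder $D$ is convex and nonnegative, and $D(s)=\frac12\ell_2s^2+o(s^2)$ as $s\to0$.
For a shift $z\in\R$ and a radius $t\ge0$, define $Q(z,t)$ by
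\begin{equation}\label{eq:Q}
\max_{|s|\le t}\ell(z+s)=\ell(0)+\ell_1z+|\ell_1|t+Q(z,t).
\end{equation}

\begin{proposition}[Local Expansion]\label{prop:local}
If $\ell_1\neq0$, then the following hold.
\begin{itemize}
\item[(a)] $0\le Q(z,t)\le D(w)+D(-w)$ whenever $|z|+t\le w$.
\item[(b)] $Q(z,t)=\frac12\ell_2(z+St)^2+o\big((|z|+t)^2\big)$ as $|z|+t\to0$.
\end{itemize}
\end{proposition}

Part (b) says that the adversary enters as the extra covariate $S$.
The neighborhood on which this description is accurate depends on the observation.
Part (a) holds everywhere and involves only the unperturbed loss, so it supplies the envelope needed to average over observations.

\section{Asymptotic Behavior in the Generalized Linear Model}\label{sec:main}
This section applies Proposition \ref{prop:local} to the random function
\[
\ell(s)=L(\langle\X,\beta^\ast\rangle+s,Y).
\]
From now on, $\ell_1,\ell_2,S,D$ and $Q$ are the corresponding functions of $(\X,Y)$, and $W=1+\|\X\|_2$.
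We begin with the hypotheses.

\begin{assumption}\label{as:basic}
The loss, the parameter and the distribution $P_\ast$ satisfy the following.
\begin{itemize}
\item $\beta^\ast\neq\bm0$ lies in the interior of $B$.
\item $L(\cdot,y)$ is convex and twice differentiable for each $y$.
\item $|\ell_1|$, $\ell_1^2\|\X\|_2^2$, $\ell_2\|\X\|_2$ and $\ell_2\|\X\|_2^2$ are integrable.
\item $P_\ast(\ell_1=0)=0$, $\E[\ell_1\X]=\bm0$, and $H=\E[\ell_2\X\X^\top]$ is nonsingular.
\end{itemize}
\end{assumption}

Assumption 3.2 of \citet{xiehuo} consists of Assumption \ref{as:basic} and the condition
\begin{equation}\tag{UC}\label{eq:UC}
L''(f,y)\text{ is uniformly continuous in }f,
\end{equation}
where we understand the modulus of continuity to be the same for all $y$.
They state convexity in terms of $\beta$. This is equivalent, because it gives $L''(\langle\bm{x},\beta^\ast\rangle,y)\ge0$ for all $\bm{x}\ne\bm0$, and $\beta^\ast\ne\bm0$.
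In place of \eqref{eq:UC}, we use the following condition on the unperturbed loss.

\begin{assumption}[Tail Condition]\label{as:tail}
We have $\E[\ell_2]<\infty$, and for each $c\in\R$ the variables
$n\wedge a_n^2D(cW/a_n)$, $n\ge1$, are uniformly integrable.
\end{assumption}

The next proposition reduces this condition to ordinary moment bounds.

\begin{proposition}\label{prop:check}
Under Assumption \ref{as:basic}, each of the following implies Assumption \ref{as:tail}.
\begin{itemize}
\item[(a)] $L''$ is bounded and $\E[\|\X\|_2^2]<\infty$.
\item[(b)] \eqref{eq:UC} holds, $\E[\ell_2]<\infty$, and $\E[\|\X\|_2^{3/(1+\alpha)}]<\infty$, where $\alpha=\min\{1/2,\gamma\}$.
\item[(c)] $L(f,y)=e^f-yf$ and $\E[\exp(\langle\X,\beta^\ast\rangle+\epsilon\|\X\|_2)]<\infty$ for some $\epsilon>0$.
\end{itemize}
\end{proposition}

Case (a) contains the linear and logistic regressions of \citet[Propositions 3.3 and 3.4]{xiehuo}, with no further hypothesis.
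Case (b) asks for only two moments of $\X$ when $\gamma\ge1/2$.
Case (c) is Poisson regression, which \eqref{eq:UC} excludes.
We can now state the theorem.

\begin{theorem}[Asymptotic Behavior]\label{thm:main}
Let $\eta,\gamma>0$, and let Assumptions \ref{as:basic} and \ref{as:tail} hold. Then the estimator \eqref{eq:est} satisfies
\[
n^{\min\{1/2,\gamma\}}(\beta^n-\beta^\ast)\Rightarrow\arg\min_{\uu}V(\uu),
\]
where
\[
V(\uu)=-\mathbb{I}(\gamma\ge\tfrac12)\,\G^\top\uu+\frac12\uu^\top H\uu
+\eta\,\mathbb{I}(\gamma\le\tfrac12)\left(\|\beta^\ast\|_1K^\top\uu+r\rho(\uu)\right),
\]
with $\G\sim\mathcal N(\bm0,\Sigma)$, $\Sigma=\Cov(\ell_1\X)$, $K=\E[S\ell_2\X]$ and $r=\E[|\ell_1|]$.
\end{theorem}

\begin{remark}
For $\gamma>1/2$, $\gamma=1/2$ and $\gamma<1/2$, the function $V$ is exactly the corresponding function in Theorem 3.5 of \citet{xiehuo}.
\end{remark}

\begin{remark}
The theorem holds for perturbations in any norm, if $\|\cdot\|_1$ is replaced by the dual norm $\|\cdot\|_\ast$ and $\rho$ by its directional derivative at $\beta^\ast$.
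The only change in the proof is that $a_n(\|\beta^\ast+\uu/a_n\|_\ast-\|\beta^\ast\|_\ast)$ now decreases to $\rho(\uu)$, uniformly on balls by Dini's theorem, instead of eventually being equal to it.
This gives the $\ell_p$ limits in Theorem B.1 of \citet{xiehuo}.
\end{remark}

Each term of $V$ can be read off from \eqref{eq:Q}.
The term $\ell_1z$ gives the Gaussian part, and $|\ell_1|t$ gives the LASSO-type penalty $r\rho$.
The square $\frac12\ell_2(z+St)^2$ gives $H$ and, through its cross term, $K$.
Thus $K$ is the block of the Hessian that couples $\X$ with the extra covariate $S$.

\subsection{Role of the Tail Condition}\label{sec:tail}
We first show that some additional hypothesis is unavoidable.

\begin{proposition}[Counterexamples]\label{prop:counter}
Assumption \ref{as:basic} and \eqref{eq:UC} do not imply the conclusion of Theorem \ref{thm:main}. Both hold in each of the following examples.
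\begin{itemize}
\item[(a)] There is a correctly specified logistic model, with $\ell_2$ bounded, in which the conclusion fails for every $\gamma\ge1/2$.
\item[(b)] There is a weighted least-squares problem, with $\X$ bounded and $\E[\ell_2]=\infty$, in which $\beta^n$ is inconsistent for every $\gamma>0$.
\end{itemize}
\end{proposition}

Example (b) shows that the requirement $\E[\ell_2]<\infty$ cannot simply be deleted.
It is automatic when $L''$ is continuous and does not depend on $y$, as with a canonical link.
Indeed, $\ell_2$ is then bounded on $\{\|\X\|_2\le1\}$ and is at most $\ell_2\|\X\|_2$ elsewhere.

We next compare Assumption \ref{as:tail} with the original proof.
In each of its three cases, that proof relies on the following limit for the unperturbed risk:
\begin{equation}\label{eq:erm}
a_n^2\,\Pn\big[\ell(\X^\top\uu/a_n)-\ell(0)\big]\Rightarrow-\mathbb{I}(\gamma\ge\tfrac12)\,\G^\top\uu+\frac12\uu^\top H\uu
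\qquad\text{for each }\uu\in\R^d.
\end{equation}

\begin{proposition}[Sharpness]\label{prop:sharp}
Suppose that Assumption \ref{as:basic} and \eqref{eq:UC} hold and that $\E[\ell_2]<\infty$. Then Assumption \ref{as:tail} holds if and only if \eqref{eq:erm} holds.
\end{proposition}

Among the models allowed by \citet{xiehuo} that have integrable curvature, Theorem \ref{thm:main} therefore covers every one in which this step of their proof is valid.

\section{Discussions}\label{sec:dis}
Expanding in the parameter and the perturbation at the same time reduces the limit theorem to Taylor's formula for an ordinary loss.
The proof also gives the representation $a_n(\beta^n-\beta^\ast)=U(\G_n)+o_p(1)$, where $\G_n$ is the rescaled score and $U$ is a deterministic Lipschitz map.

Two questions are left open.
Proposition \ref{prop:sharp} characterizes the expansion \eqref{eq:erm}, and we do not claim that Assumption \ref{as:tail} is necessary for convergence of the minimizers themselves.
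We also do not treat the adaptive estimator of \citet{xiehuo}, whose perturbation set depends on the data.

\appendix
\section{Proofs}

\subsection{Proof of Proposition \ref{prop:local}}\label{pf:local}
\begin{proof}
By \eqref{eq:notation} and \eqref{eq:Q},
\[
Q(z,t)=\max_{|s|\le t}\big\{D(z+s)-(|\ell_1|t-\ell_1s)\big\}.
\]
The subtracted term is nonnegative and vanishes at $s=St$.
Hence $0\le D(z+St)\le Q(z,t)\le\max_{|s|\le w}D(s)$.
Since $D$ is convex, the last maximum is attained at $w$ or $-w$, which proves (a).

Near $0$, the derivative $\ell'$ has the constant sign $S$.
For small $|z|+t$, the maximum in \eqref{eq:Q} is therefore attained at $s=St$, so $Q(z,t)=D(z+St)$.
Taylor's formula for $D$ gives (b).
\end{proof}

\subsection{Proof of Proposition \ref{prop:check}}
\begin{proof}
In each case $\E[\ell_2]<\infty$.
It suffices to bound $n\wedge a_n^2D(cW/a_n)$, for all large $n$, by one integrable variable.
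Below, $C$ denotes constants that do not depend on $n$ or $(\X,Y)$.

(a) Here $D(s)\le Cs^2$, which gives the bound $CW^2$.

(b) Condition \eqref{eq:UC} gives $L''(f+s,y)\le L''(f,y)+C(1+|s|)$, and so
\begin{equation}\label{eq:growth}
D(s)\le\tfrac12s^2\big(\ell_2+C(1+|s|)\big).
\end{equation}
Thus $a_n^2D(cW/a_n)\le C(\ell_2W^2+W^2+W^3/n^\alpha)$.
The first two terms are integrable, because $3/(1+\alpha)\ge2$.
For the third, $n\wedge(W^3/n^\alpha)\le W^{3/(1+\alpha)}$, as one sees by comparing $n$ with $W^{3/(1+\alpha)}$.

(c) Here $D(s)\le\frac12s^2\exp(\langle\X,\beta^\ast\rangle+|s|)$.
Once $|c|/a_n\le\epsilon/2$, this gives the bound $C\exp(\langle\X,\beta^\ast\rangle+\epsilon\|\X\|_2)$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}\label{pf:main}
\begin{proof}
Let $\lambda=\lim_n a_n\delta_n=\eta\,\mathbb{I}(\gamma\le\frac12)$ and $\tau=\lambda\|\beta^\ast\|_1$, and put
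\[
\G_n=-a_n\Pn[\ell_1\X],\qquad q(\uu)=\tfrac12\uu^\top H\uu+\tau K^\top\uu+\lambda r\rho(\uu).
\]
By the central limit theorem, $\G_n\Rightarrow\G_\infty=\mathbb{I}(\gamma\ge\frac12)\G$.
In this notation $V(\uu)=q(\uu)-\G_\infty^\top\uu$.
We compare $V$ with
\[
V_n(\uu)=a_n^2\big\{\Psi_n(\beta^\ast+\uu/a_n)-\Psi_n(\beta^\ast)\big\},
\]
which is convex on $\R^d$ because $\Psi_n$ is an average of maxima of convex functions.

\medskip\noindent\textbf{Step 1: the objective.}
Fix $M>1$, and let $\uu$ range over the ball $\|\uu\|_2\le M$. We show that
\begin{equation}\label{eq:unif}
R_n=\sup_{\|\uu\|_2\le M}\big|V_n(\uu)-q(\uu)+\G_n^\top\uu\big|\to_p0.
\end{equation}
Put $t_n(\uu)=\delta_n\|\beta^\ast+\uu/a_n\|_1$ and $Q_n(\uu)=a_n^2Q(\X^\top\uu/a_n,t_n(\uu))$.
As $\Delta$ varies, $\langle\Delta,\beta^\ast+\uu/a_n\rangle$ fills the interval $[-t_n(\uu),t_n(\uu)]$.
The worst-case loss at $\beta^\ast+\uu/a_n$ is therefore \eqref{eq:Q} with $z=\X^\top\uu/a_n$ and $t=t_n(\uu)$.
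For large $n$ we have $t_n(\uu)-t_n(\bm0)=\delta_n\rho(\uu)/a_n$ throughout the ball, which gives the identity
\begin{equation}\label{eq:identity}
V_n(\uu)=-\G_n^\top\uu+a_n\delta_n\Pn[|\ell_1|]\,\rho(\uu)+\Pn[Q_n(\uu)-Q_n(\bm0)].
\end{equation}
Since $a_nt_n(\uu)\to\tau$ uniformly on the ball, Proposition \ref{prop:local}(b) shows that
\[
e_n=\sup_{\|\uu\|_2\le M}\big|Q_n(\uu)-\tfrac12\ell_2(\X^\top\uu+\tau S)^2\big|\to0\qquad P_\ast\text{-almost surely}.
\]
Choose $c\ge M$ with $a_nt_n(\uu)\le c$ for all $n$ and all $\uu$ in the ball. By Proposition \ref{prop:local}(a),
\[
e_n\le a_n^2D(cW/a_n)+a_n^2D(-cW/a_n)+c^2\ell_2W^2.
\]
Hence $n\wedge e_n$ is uniformly integrable, and Vitali's theorem gives
\begin{equation}\label{eq:vitali}
\E\big[1\wedge\Pn[e_n]\big]\le\E[n\wedge e_n]\to0.
\end{equation}
The inequality holds because $1\wedge\Pn[e_n]\le\Pn[n\wedge e_n]$: the right side is at least $1$ if some observation has $e_n\ge n$, and it equals $\Pn[e_n]$ otherwise.

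So, up to a uniform $o_p(1)$, the last term of \eqref{eq:identity} equals
$\frac12\uu^\top\Pn[\ell_2\X\X^\top]\uu+\tau\Pn[S\ell_2\X]^\top\uu$.
The law of large numbers for $\ell_2\X\X^\top$, $S\ell_2\X$ and $|\ell_1|$ now gives \eqref{eq:unif}.

\medskip\noindent\textbf{Step 2: the minimizer.}
Since $\ell_2\ge0$ and $H$ is nonsingular, the smallest eigenvalue $\mu$ of $H$ is positive, and $q(\uu)-\frac\mu2\|\uu\|_2^2$ is convex.
For each $\bg\in\R^d$, the function $q(\uu)-\bg^\top\uu$ thus has a unique minimizer $U(\bg)$, and
\begin{equation}\label{eq:strong}
q(\uu)-\bg^\top\uu\ge q(U(\bg))-\bg^\top U(\bg)+\tfrac\mu2\|\uu-U(\bg)\|_2^2.
\end{equation}
Adding \eqref{eq:strong} for the pairs $(\bg,U(\bg'))$ and $(\bg',U(\bg))$ shows that $U$ is $1/\mu$-Lipschitz.
Therefore $\vv_n=U(\G_n)\Rightarrow U(\G_\infty)=\arg\min V$. In particular, $\vv_n$ is tight.

Let $0<\epsilon<1$, and suppose that $\|\vv_n\|_2\le M-1$ and $R_n<\mu\epsilon^2/4$.
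By \eqref{eq:strong}, $V_n(\uu)>V_n(\vv_n)$ whenever $\|\uu-\vv_n\|_2=\epsilon$.
By convexity, the same holds whenever $\|\uu-\vv_n\|_2\ge\epsilon$.
For large $n$, the point $\beta^\ast+\vv_n/a_n$ lies in $B$, so $V_n(a_n(\beta^n-\beta^\ast))\le V_n(\vv_n)$.
It follows that $\|a_n(\beta^n-\beta^\ast)-\vv_n\|_2<\epsilon$.

By tightness and \eqref{eq:unif}, the event we supposed has probability arbitrarily close to $1$ when first $M$ and then $n$ is taken large.
Thus $a_n(\beta^n-\beta^\ast)=\vv_n+o_p(1)$, which proves the theorem.
\end{proof}

\subsection{Proof of Proposition \ref{prop:counter}}
\begin{proof}
In both examples, $T$ is a random variable with $P_\ast(T>t)=1/t$ for $t\ge1$.

(a) Let $B=[-2,2]^2$, $\beta^\ast=(1,0)^\top$ and $\X=(T,\sigma e^{T/2})^\top$, where $\sigma$ is an independent fair sign.
Let $Y\in\{-1,1\}$ satisfy $P_\ast(Y=1\mid\X)=1/(1+e^{-T})$, and let $L(f,y)=\log(1+e^{-yf})$.
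Then $L''$ is bounded, Lipschitz and free of $y$.
Also $0<|\ell_1|<1$, $\E[\ell_1\mid\X]=0$ and $\E[\ell_1^2\mid\X]=\ell_2\le e^{-T}$.
Hence $\ell_2\|\X\|_2\le\ell_2\|\X\|_2^2\le2$, and $H=\Sigma$ is diagonal with positive entries.
So Assumption \ref{as:basic} and \eqref{eq:UC} hold.

For each value of $\sigma$, an observation has that value together with $Y=1$ and $T>\sqrt n$ with probability at least $1/(4\sqrt n)$.
With probability tending to one, the sample contains such an observation for both values.
Choose one with $\sigma[\beta^n]_2\le0$.
Since $L\ge0$ and $L(f,1)\ge-f$, this observation gives
\[
n\log2=n\Psi_n(\bm0)\ge n\Psi_n(\beta^n)\ge-\langle\X,\beta^n\rangle\ge e^{T/2}|[\beta^n]_2|-2T.
\]
For large $n$ we get $|[\beta^n]_2|\le(n+2T)e^{-T/2}\le(n+2\sqrt n)e^{-\sqrt n/2}$, so $\sqrt n\,[\beta^n]_2\to_p0$.

For $\gamma\ge1/2$, the asserted limit is $U(\G)$, with $U$ as in Section \ref{pf:main}.
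The map $U$ is continuous, and it is onto because $\uu=U(\bg)$ for every subgradient $\bg$ of $q$ at $\uu$.
Since $\G$ has full support, $[U(\G)]_2\ne0$ with positive probability. Thus the conclusion fails.

(b) Let $d=1$, $B=[-2,2]$, $\beta^\ast=1$, $X=e^{-T}$ and $Y=X/\theta$, where $\theta$ is independent of $T$ and uniform on $\{1/2,3/2\}$.
For $y>0$, let $L(f,y)=(f-y)^2/(2y)$.
Then $L''$ is constant in $f$, $\ell_1=\theta-1$, $\ell_2=\theta e^T$ and $\ell_2X=\theta$.
So Assumption \ref{as:basic} and \eqref{eq:UC} hold, while $\E[\ell_2]=\infty$.

With probability tending to one, some observation has $T>\sqrt n$, and then
\[
1\ge\tfrac12\Pn[Y]=\Psi_n(0)\ge\Psi_n(\beta^n)\ge\tfrac12\delta_n^2(\beta^n)^2\,\Pn[1/Y]\ge\frac{\delta_n^2e^{\sqrt n}}{4n}(\beta^n)^2.
\]
Hence $\beta^n\to_p0\neq\beta^\ast$.
\end{proof}

\subsection{Proof of Proposition \ref{prop:sharp}}
\begin{proof}
Fix $\uu$, and put $\xi_n=a_n^2D(\X^\top\uu/a_n)$ and $\xi=\frac12\ell_2(\X^\top\uu)^2$.
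Then $0\le\xi_n\to\xi$ pointwise and $\E[\xi]=\frac12\uu^\top H\uu$.
The left side of \eqref{eq:erm} equals $-\G_n^\top\uu+\Pn[\xi_n]$.

If Assumption \ref{as:tail} holds, then $n\wedge|\xi_n-\xi|$ is uniformly integrable.
As in \eqref{eq:vitali}, $\Pn[|\xi_n-\xi|]\to_p0$, and \eqref{eq:erm} follows.

For the converse, we adapt the argument of Scheff\'e's lemma.
Assume \eqref{eq:erm}, and write its left side as $A_n+Z_n$, where
\[
A_n=-\G_n^\top\uu+\Pn[\xi\wedge\xi_n],\qquad Z_n=\Pn[\zeta_n],\qquad\zeta_n=(\xi_n-\xi)^+.
\]
By dominated convergence, $\xi\wedge\xi_n\to\xi$ in $L^1$, so $A_n$ has the same limit law as $A_n+Z_n$.
Hence $\E[\arctan(A_n+Z_n)-\arctan A_n]\to0$.
Since $Z_n\ge0$ and $A_n$ is tight, this forces $Z_n\to_p0$.
By independence and the inequality $1-e^{-x}\ge\frac12(1\wedge x)$ for $x\ge0$,
\[
\E[e^{-Z_n}]=\big(\E[e^{-\zeta_n/n}]\big)^n\le\exp\big(-\tfrac12\E[n\wedge\zeta_n]\big).
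\]
The left side tends to $1$, so $\E[n\wedge\zeta_n]\to0$.
Thus $n\wedge\xi_n\le\xi+n\wedge\zeta_n$ is uniformly integrable, for every $\uu$.

Finally, given $c$, put $b=(d+1)|c|$.
The number $cW$ lies in the convex hull of the numbers $\pm b$ and $\pm b[\X]_j$, $1\le j\le d$.
Since $D$ is convex and nonnegative,
\[
a_n^2D(cW/a_n)\le\sum_{\pm}a_n^2D(\pm b/a_n)+\sum_{j=1}^d\sum_{\pm}a_n^2D(\pm b[\X]_j/a_n).
\]
By \eqref{eq:growth}, the first sum is at most a constant multiple of $1+\ell_2$.
Each remaining term is $\xi_n$ for some choice of $\uu$.
Assumption \ref{as:tail} follows.
\end{proof}

\end{document}
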